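\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\qJL}{q_{\mathrm{JL}}}
\newcommand{\pJL}{p_{\mathrm{JL}}}

\begin{document}
\title[Morse index and bifurcation structure]{The Morse index dichotomy for bifurcation curves of supercritical elliptic equations in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the curve of positive solutions of $-\Delta u=\lambda f(u)$ in a ball for general Sobolev supercritical $f$. We prove that the curve oscillates infinitely often if and only if the singular solution has infinite Morse index, and that otherwise it is eventually strictly monotone. This holds for every supercritical growth rate, without convexity, non-degeneracy or any second-order asymptotics of $f$.

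At the Joseph--Lundgren critical growth rate we obtain a comparison principle and, under a sign condition, an explicit necessary and sufficient condition for oscillation. This settles the threshold case left open in Kumagai's classification. Examples show that the sign condition cannot be dropped, and that the number of turning points need not equal the Morse index, even for convex $f$.
\end{abstract}
\maketitle

\section{Introduction}
Let $B_1$ denote the unit ball of $\mathbb R^N$, $N\ge3$. This paper concerns the set of all classical solutions $(\lambda,u)$, $\lambda>0$, of
\begin{equation}\label{P}
-\Delta u=\lambda f(u)\ \text{ in }B_1,\qquad u>0\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1 .
\end{equation}
Our standing assumptions are
\begin{gather}
f\in C^1[0,\infty),\qquad f>0\text{ in }(0,\infty),\qquad f(0)>0\text{ or }f'(0)>0,\tag{$f_1$}\label{f1}\\
F(u):=\int_u^\infty\frac{d\sigma}{f(\sigma)}<\infty\ \ (u>0),\qquad q:=\lim_{u\to\infty}f'(u)F(u)<\frac{N+2}{4}.\tag{$f_2$}\label{f2}
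\end{gather}
Since $fF>0$ and $(fF)'=f'F-1$, we have $q\ge1$. The nonlinearities $e^u$ and $(1+u)^p$ have $q=1$ and $q=p/(p-1)$, so the inequality in \eqref{f2} expresses Sobolev supercriticality.

Solutions of \eqref{P} are radial \cite{GNN} and form a $C^1$ curve $(\lambda(\alpha),u(\cdot,\alpha))$ parametrized by $\alpha=u(0)>0$. As $\alpha\to\infty$ the curve converges to a radial singular solution $(\lambda_*,U_*)$; see \cite{MN23} and Lemma \ref{sing}. The Morse index $m(U_*)$ is the supremum of the dimensions of the subspaces of $C^1_c(B_1)$ on which $\int_{B_1}(|\nabla\varphi|^2-\lambda_*f'(U_*)\varphi^2)\,dx$ is negative definite. A local extremum of $\lambda(\alpha)$ is called a turning point. The diagram is of \emph{Type I} if $\lambda(\alpha)-\lambda_*$ takes both signs for arbitrarily large $\alpha$, of \emph{Type II} if there is no turning point, and of \emph{Type III} if the number of turning points is finite and positive.

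Put
\[
\qJL=\frac{N-2\sqrt{N-1}}4,\qquad \pJL=\frac{\qJL}{\qJL-1}\quad(\text{the latter for }N\ge11).
\]
For $e^u$ and $(1+u)^p$, Joseph and Lundgren \cite{JL} found Type I when $q>\qJL$ and Type II when $q\le\qJL$. General nonlinearities have been studied under the hypothesis
\begin{equation}\label{old}
f\in C^2[0,\infty),\quad f>0,\quad F<\infty,\quad \lim_{u\to\infty}\frac{f'^2}{ff''}=q<\frac{N+2}4,
\end{equation}
which implies \eqref{f1} and \eqref{f2}. Miyamoto \cite{Mi18} obtained Type I for $q>\qJL$. For $q<\qJL$, Miyamoto and Naito \cite{MN24} obtained Type II for the translates $f(\cdot+c)$ with $c$ large. The work closest to ours is that of Kumagai \cite[Theorem 1.2]{K}, who treated $q=\qJL$ assuming that
\begin{equation}\label{F1}
(f'(u)F(u)-\qJL)(-\log F(u))^k\to\gamma\qquad\text{for some }0<k\le2 .
\end{equation}
Set $\gamma_k=0$ for $k<2$ and $\gamma_2=1/(4\sqrt{N-1})$. He proved that the diagram is of Type I if $\gamma>\gamma_k$, and that $\lambda'(\alpha)\ne0$ for large $\alpha$ if $\gamma<\gamma_k$. More recently, Kumagai and Miyamoto \cite{KM} established Type II for a class of super-exponential nonlinearities in dimension $10$.

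Behind these results lies the principle that $m(U_*)$ governs the diagram. For positive, increasing, convex $f$, Type II is equivalent to $m(U_*)=0$ by Brezis and V\'azquez \cite{BV}. Miyamoto \cite{Mi14} proposed that $m(U_*)$ counts the turning points. However, as far as we know, it has remained open whether $m(U_*)<\infty$ excludes infinitely many turning points at infinity, even when $q<\qJL$. Our main theorem shows that it does.

\begin{theorem}\label{main}
Assume \eqref{f1} and \eqref{f2}.
\begin{itemize}
\item[(i)] If $m(U_*)=\infty$, then the diagram is of Type I.
\item[(ii)] If $m(U_*)<\infty$, then $\lambda(\alpha)\neq\lambda_*$ and $\lambda'(\alpha)\ne0$ for all large $\alpha$. More precisely, the roots $\mu_1\le\mu_2$ of
\begin{equation}\label{char}
\mu^2-\Big(\frac{N+2}2-2q\Big)\mu+\frac N2-q=0
\end{equation}
are real and positive, and
\begin{equation}\label{rate}
\lim_{\alpha\to\infty}\frac{f(\alpha)F(\alpha)\lambda'(\alpha)}{\lambda_*-\lambda(\alpha)}=\nu,
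\end{equation}
where $\nu=\mu_2$, or $\nu=i\mu_1<\mu_2$ for an integer $i\ge1$.
\item[(iii)] Suppose also that $f$ is analytic in $(0,\infty)$ and that $f(u)\ne uf'(u)$ for small $u>0$; the latter is automatic if $f(0)>0$. Then the diagram is of Type II or III if and only if $m(U_*)<\infty$.
\end{itemize}
\end{theorem}

We next read off the alternative from $f$ itself. Define $Q$ and $\phi$ by
\[
Q(s)=f'(u)F(u),\qquad\phi(s)=Q(s)-\qJL,\qquad\text{where }s=-\log F(u),
\]
and consider the linear equation
\begin{equation}\label{model}
\chi''+\sqrt{N-1}\,\phi(s)\chi=0 .
\end{equation}
It is called oscillatory if its solutions have arbitrarily large zeros.

\begin{theorem}\label{crit}
Let all nonlinearities below satisfy \eqref{f1} and \eqref{f2}.
\begin{itemize}
\item[(i)] Suppose that $\phi\ge0$ for large $s$, or that $\phi\le0$ for large $s$. Then the diagram is of Type I if and only if \eqref{model} is oscillatory.
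\item[(ii)] Suppose that two nonlinearities satisfy $\phi_1\le\phi_2$ for large $s$. If the first has a diagram of Type I, then so does the second.
\item[(iii)] If \eqref{model} with $\phi$ replaced by $\phi^+=\max\{\phi,0\}$ is not oscillatory, then $m(U_*)<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
By comparison with $\chi''+\chi/(4s^2)=0$, Theorems \ref{main} and \ref{crit} contain the classification under \eqref{F1}. It is also shown in \cite{K} that $f(\cdot+c)$ is of Type II for large $c$. That proof uses only \eqref{old} and the stability of $U_*$ near the origin, so under \eqref{old} it applies whenever $m(U_*)<\infty$.
\end{remark}

The first part of the next corollary includes the threshold value excluded in \cite[Theorem 1.1]{K}. For the problem in the last part, Guo and Wei \cite{GW} proved that the Morse indices are finite, and described the curve for large $p$ and $N\ge12$.

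\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $f=e^u(1+u)^\gamma$ if $N=10$, and let $f=(1+u)^{\pJL}(1+\gamma/\log(2+u))$ with $\gamma>-\log2$ if $N\ge11$. The diagram is of Type I for $\gamma>\frac1{4\sqrt{N-1}}$, and of Type II or III for $\gamma\le\frac1{4\sqrt{N-1}}$.
\item[(ii)] Let $L_0=s$ and $L_{j+1}=\log L_j$. Assume \eqref{f1}, \eqref{f2} and, for some integer $k\ge1$,
\[
4\sqrt{N-1}\,\phi(s)=\sum_{j=0}^{k-1}\frac1{(L_0\cdots L_j)^2}+\frac{b+o(1)}{(L_0\cdots L_k)^2}.
\]
The diagram is of Type I if $b>1$, and $\lambda'(\alpha)\ne0$ for large $\alpha$ if $b<1$.
\item[(iii)] Let $N\ge11$ and $p\ge\pJL$. The curve of positive solutions of $-\Delta u=\lambda u+u^p$ in $B_1$, $u=0$ on $\partial B_1$, has finitely many turning points. The number of solutions is bounded independently of $\lambda>0$.
\end{itemize}
\end{corollary}

It is natural to ask whether Theorem \ref{main} can be sharpened to an equality between $m(U_*)$ and the number of turning points, and whether Theorem \ref{crit} (i) holds without the sign condition. Both answers are negative.

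\begin{theorem}\label{counter}
\begin{itemize}
\item[(i)] Let $N\ge10$, $1\le q\le\qJL$ and $k\in\mathbb N$. There is a smooth, increasing, convex $f$ satisfying \eqref{old} for which $m(U_*)=1$ and the curve has at least $k$ turning points.
\item[(ii)] Let $N=10$. There is an $f$ satisfying \eqref{old} for which the diagram is of Type I and \eqref{model} is not oscillatory. There is another for which $m(U_*)<\infty$ and \eqref{model} is oscillatory.
\end{itemize}
\end{theorem}

The difficulty in Theorem \ref{main} (ii) is that $U_*$ may be degenerate, so that the linear approximation of $\lambda(\alpha)-\lambda_*$ vanishes. In \cite{K} this is overcome by finding the sign of $\lambda''$ at critical points from a divergent integral. That integral can converge when $q<\qJL$, and we have to handle degeneracy of higher order. We use $u$ as the independent variable. The equation then becomes analytic in its unknowns, however rough $f$ is, and it approaches an autonomous planar system with a node. The key fact is that the regular orbit of the limit system is \emph{never} analytic at the node (Proposition \ref{nonan}). This limits its order of contact with the analytic level curves of $\lambda$.

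The variable $-\log F(u)$ and the associated scaling come from \cite{FI,Mi18,MN23}. Theorem \ref{main} (i) is proved by the intersection argument of \cite{Mi14,Mi18,K}.

Section 2 sets up the planar system and the singular solution. Section 3 is devoted to the limit orbit. In Section 4 we decide when $m(U_*)$ is finite. Theorems \ref{main} and \ref{crit} and Corollary \ref{cor} are proved in Section 5, and Theorem \ref{counter} in the appendix.

\section{Preliminaries}
Extend $f$ to a $C^1$ function on $\mathbb R$ and put $n=(N-2)/2$. Let $v(r,\alpha)$ be the solution of
\begin{equation}\label{ode}
v''+\frac{N-1}rv'+f(v)=0
\end{equation}
with $v(0)=\alpha$ and $v'(0)=0$. Our assumptions give $f(u)\ge cu$ on $[0,\infty)$ for some $c>0$. By Sturm comparison, a solution with $v>0\ge v'$ at some point decreases from there to a first zero, at which $v'<0$. The first zero of $v(\cdot,\alpha)$ is $\sqrt{\lambda(\alpha)}$.

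Along a decreasing solution we regard $r$ and $g=-rv'>0$ as functions of $u=v$. They satisfy
\begin{equation}\label{usys}
\frac{dr}{du}=-\frac rg,\qquad\frac{dg}{du}=N-2-\frac{r^2f(u)}g .
\end{equation}
The right-hand side is analytic in $(r,g)$. Hence the solution maps of \eqref{usys} are local analytic diffeomorphisms, down to and including $u=0$.

For large $u$ we use the variables
\[
s=-\log F(u),\qquad t=-2\log r,\qquad w=\frac{r^2}{4F(u)},\qquad z=\frac{ds}{dt}=\frac{g}{2f(u)F(u)} .
\]
Equation \eqref{ode} reads $v_{tt}-nv_t+\frac14e^{-t}f(v)=0$, and $\frac{d}{ds}\log(fF)=Q-1$. Therefore
\begin{equation}\label{tsys}
w_t=w(z-1),\qquad z_t=nz-(Q-1)z^2-w .
\end{equation}
As a function of $s$, the pair $X=(w,z)$ solves
\begin{equation}\label{sys}
X'=G(X)+(Q(s)-q)B(X),
\end{equation}
where $G(X)=(w-w/z,\ n-(q-1)z-w/z)$ and $B(X)=(0,-z)$. The field $G$ vanishes at $X_q=(w_q,1)$, where $w_q=N/2-q$, and
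\[
A:=DG(X_q)=\begin{pmatrix}0&w_q\\-1&n-2(q-1)\end{pmatrix}.
\]
The characteristic equation of $A$ is \eqref{char}. Its roots have positive real parts, and its discriminant is
\begin{equation}\label{disc}
D(q)=n^2-4qw_q=4(q-N/4)^2-(N-1).
\end{equation}
In our range $D(q)$ has the sign of $\qJL-q$, and $D'(\qJL)=-4\sqrt{N-1}$.

Solutions $\psi$ of the linearization of \eqref{ode} correspond bijectively to solutions $(\delta r,\delta g)$ and $\xi=(\xi_1,\xi_2)$ of the linearizations of \eqref{usys} and \eqref{sys}, through
\begin{equation}\label{var}
\psi=-v'\,\delta r=f(v)F(v)\,\frac{z\xi_1}{w},\qquad\xi_2=z^2\frac{d}{ds}\Big(\frac{\xi_1}w\Big).
\end{equation}

The model nonlinearity $f_q$, equal to $e^u$ if $q=1$ and to $(1+(q-1)u)^{q/(q-1)}$ if $q>1$, has $Q\equiv q$ and $F(0)=1$. Its regular solution with $v(0)=0$ gives a solution $X_0(\sigma)$ of $X'=G(X)$. It is classical \cite{JL} that $X_0$ is defined for all $\sigma<0$ and that $X_0(\sigma)\to X_q$ as $\sigma\to-\infty$.

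For the given $f$, write $S=-\log F(\alpha)$. Let $X(s,S)$, $s<S$, be the solution of \eqref{sys} defined by $v(\cdot,\alpha)$. The next lemma is a $C^1$ version of the scaling limit in \cite{Mi18}.

\begin{lemma}\label{conv}
As $S\to\infty$, locally uniformly in $\sigma<0$,
\[
X(S+\sigma,S)\to X_0(\sigma),\qquad(\partial_SX)(S+\sigma,S)\to-X_0'(\sigma).
\]
\end{lemma}
\begin{proof}
Put $r=e^{-S/2}\rho$, $\eta(\rho)=-\log F(v(r,\alpha))-S$ and $\psi(\rho)=\partial_\alpha v(r,\alpha)$. These radial functions satisfy
\[
\Delta\eta+(Q(S+\eta)-1)\eta_\rho^2+e^\eta=0,\qquad\Delta\psi+Q(S+\eta)e^\eta\psi=0,
\]
with $\eta(0)=0$, $\psi(0)=1$ and vanishing derivatives at $0$. We have $Q(S+\eta)\to q$ uniformly for bounded $\eta$. By Gronwall's inequality for the integrated equations, $(\eta,\psi)$ converges in $C^1_{\rm loc}[0,\infty)$ to the corresponding pair for $f_q$.

At $s=S+\eta(\rho)$ we have $w=\rho^2e^\eta/4$ and $z=-\rho\eta_\rho/2$. By \eqref{var} and $d\alpha/dS=f(\alpha)F(\alpha)$,
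\[
\frac{\partial_Sw}{w}=\frac\psi z\exp\int_s^S(Q-1),\qquad\partial_Sz=z^2\frac d{ds}\Big(\frac{\partial_Sw}w\Big).
\]
After \eqref{sys} is used to eliminate $z'$, these expressions involve only $\rho,\eta,\eta_\rho,\psi,\psi_\rho$ and $Q$. They therefore converge to their counterparts for $f_q$, for which $X(s,S)=X_0(s-S)$.
\end{proof}

\begin{lemma}\label{sing}
For every continuous function $Q$ with $Q(s)\to q$, the system \eqref{sys} has exactly one solution $X_*$ tending to $X_q$ as $s\to\infty$. There are $c,C>0$ such that, for any two such functions and all large $s$,
\begin{equation}\label{lip}
|X_*^1(s)-X_*^2(s)|\le C\int_s^\infty e^{-c(\sigma-s)}|Q_1(\sigma)-Q_2(\sigma)|\,d\sigma .
\end{equation}
If $Q$ comes from $f$, then $X(s,S)\to X_*(s)$ as $S\to\infty$ for each large $s$.
\end{lemma}
\begin{proof}
Choose an inner product with $\langle A\xi,\xi\rangle\ge2c|\xi|^2$, and let $\mathcal G(s,X)$ be the right-hand side of \eqref{sys}. On any sufficiently small closed ball centered at $X_q$, and for large $s$,
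\[
\langle\mathcal G(s,X)-\mathcal G(s,\tilde X),X-\tilde X\rangle\ge c|X-\tilde X|^2,
\]
and $\mathcal G$ points outward on the boundary. Thus the backward flow preserves the ball and contracts it exponentially. Exactly one solution stays in the ball for all large $s$. It tends to $X_q$ because the radius is arbitrary.

The same inequality gives $|X_*^1-X_*^2|'\ge c|X_*^1-X_*^2|-C|Q_1-Q_2|$ almost everywhere, and integration yields \eqref{lip}. Finally, by Lemma \ref{conv}, $X(S-L,S)$ lies in the ball for a fixed large $L$ and all large $S$. The contraction gives the last assertion.
\end{proof}

The solution $X_*$ defines a singular solution $V$ of \eqref{ode}. Let $R_*=\sqrt{\lambda_*}$ be its first zero and put $U_*(r)=V(R_*r)$. By continuous dependence, $v(\cdot,\alpha)\to V$ in $C^2_{\rm loc}(0,R_*]$ and $\lambda(\alpha)\to\lambda_*$. Moreover,
\begin{equation}\label{hardy}
r^2f'(V)=4Qw\to n^2-D(q)\qquad\text{as }r\to0 .
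\end{equation}
Under \eqref{old}, $V$ is the unique radial singular solution of \cite{MN23}.

\section{Non-analyticity of the limit orbit}
In this section $q\le\qJL$. Then $N\ge10$, the eigenvalues $0<\mu_1\le\mu_2$ of $A$ are real, and $\mu_2\ge\sqrt{w_q}>1$.

\begin{proposition}\label{nonan}
No non-singular real-analytic curve through $X_q$ contains $X_0(\sigma)$ for all sufficiently negative $\sigma$.
\end{proposition}
\begin{proof}
A graph $z=h(w)$ is invariant under \eqref{tsys} with $Q\equiv q$ if
\begin{equation}\label{heq}
w(1-h)h'=w-nh+(q-1)h^2 .
\end{equation}
This equation has the formal solution $h=\sum_{j\ge1}h_jw^j$, where
\[
h_1=\frac1{n+1},\qquad h_j=\frac{j+2(q-1)}{2(j+n)}\sum_{i=1}^{j-1}h_ih_{j-i}\quad(j\ge2).
\]
All $h_j$ are positive. Since $2(q-1)<n$, the series is majorized by that of $1-\sqrt{1-2h_1w}$, so its radius of convergence $R$ is positive.

We claim that $h<1$ on $(0,R)$. Otherwise $h(w_1)>1$ for some $w_1\in(0,R)$. Put $b_j=h_jw_1^j$ and choose $J$ with $b_1+\dots+b_J>1$. For all large $j$,
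\[
b_j\ge\frac{j+2(q-1)}{j+n}\sum_{i=1}^Jb_ib_{j-i}\ge\min_{1\le i\le J}b_{j-i}.
\]
Hence $\inf_jb_j>0$, which contradicts $w_1<R$. This proves the claim, and $R<\infty$ follows from $h\ge h_1w$.

By Pringsheim's theorem, a power series with non-negative coefficients and radius $R\in(0,\infty)$ has no analytic continuation to the point $w=R$. Equation \eqref{heq} is regular where $w>0$ and $h<1$, so $h(R-)=1$. The left-hand side of \eqref{heq} is positive, and the right-hand side tends to $R-w_q$ as $w\uparrow R$. Thus $R\ge w_q$.

Next we show that
\begin{equation}\label{barrier}
h(w)>1-(w_q-w)/\mu_1\qquad(0\le w<w_q).
\end{equation}
This holds at $w=0$ because $w_q/\mu_1=\mu_2>1$. At a first point of equality we would have $h'\le1/\mu_1$. But there \eqref{heq}, together with $\mu_1+\mu_2=n-2(q-1)$ and $\mu_1\mu_2=w_q$, gives $w(h'-1/\mu_1)=q(1-h)>0$. So \eqref{barrier} holds, and $h<1$ on $(0,R)$ forces $R=w_q$.

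The graph of $h$ over $(0,w_q)$ and the orbit of $X_0$ both lie in $\{w>0\}$ and tend to $(0,0)$ as $t\to\infty$. The origin is a saddle of \eqref{tsys}, with eigenvalues $-1$ and $n$. Hence both are the same branch of its stable manifold.

A curve as in the statement would have a non-vertical tangent at $X_q$, by \eqref{barrier} and $h<1$. It would therefore be the graph of an analytic continuation of $h$ to $w=R$, which is impossible.
\end{proof}

We now apply the Poincar\'e--Dulac theorem for an analytic planar node \cite[Section 5]{IY}. It gives a real-analytic chart $Z=(x,y)=\Phi(X)$, with $\Phi(X_q)=0$, in which $X'=G(X)$ becomes
\begin{equation}\label{nf}
x'=\mu_1x,\qquad y'=\mu_2y+\beta x^k .
\end{equation}
Here $k=\mu_2/\mu_1$ in the \emph{resonant} case $\mu_2/\mu_1\in\mathbb N$. Otherwise the last term is absent and we set $\beta=0$. Write $Z_*=\Phi(X_*)$ and $Z_0=(x_0,y_0)=\Phi(X_0)$.

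\begin{corollary}\label{nonzero}
For sufficiently negative $\sigma$ we have $x_0(\sigma)\ne0$, and in the non-resonant case also $y_0(\sigma)\ne0$. In the resonant case $\beta\ne0$.
\end{corollary}
\begin{proof}
Otherwise $Z_0$ would lie on $\{x=0\}$, on $\{y=0\}$, or on a curve $\{y=cx^k\}$.
\end{proof}

In the resonant case we rescale $y$ so that $\beta=1$.

\section{Morse index of the singular solution}
The index $m(U_*)$ equals the index of $\mathcal E(\varphi)=\int(|\nabla\varphi|^2-f'(V)\varphi^2)\,dx$ on $C_c^1(B_{R_*})$. By \eqref{hardy} and Hardy's inequality, $\mathcal E$ is continuous on $H^1_0(B_{R_*})$, in which $C^1_c(B_{R_*}\setminus\{0\})$ is dense. We first recall the standard link with the equation
\begin{equation}\label{lin}
\psi''+\frac{N-1}r\psi'+f'(V)\psi=0 .
\end{equation}

\begin{lemma}\label{morse}
We have $m(U_*)=\infty$ if and only if the solutions of \eqref{lin} have zeros accumulating at $r=0$. In particular, $m(U_*)=\infty$ if $q>\qJL$, and $m(U_*)<\infty$ if $q<\qJL$.
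\end{lemma}
\begin{proof}
The form $\mathcal E$ takes negative values on every open annulus containing two zeros of a non-trivial solution. If the zeros accumulate at $0$, there are infinitely many disjoint such annuli.

Otherwise choose a positive $\Psi\in C^2(0,R_*]$ solving \eqref{lin} on some interval $(0,r_1]$, and let $\Omega=\{r_1<|x|<R_*\}$. For $\varphi$ vanishing near $0$,
\[
\mathcal E(\varphi)=\int\Psi^2\Big|\nabla\frac\varphi\Psi\Big|^2-\int_\Omega\Big(\frac{\Delta\Psi}\Psi+f'(V)\Big)\varphi^2\ge c\|\varphi\|_{H^1(\Omega)}^2-C\|\varphi\|_{L^2(\Omega)}^2 .
\]
The lower bound extends to all $\varphi$ by density, so the index is finite by Rellich's theorem. The last assertion follows from \eqref{hardy} by comparison with Euler equations.
\end{proof}

In the rest of this section $q=\qJL$, so that $\mu_1=\mu_2=\mu$ and $k=\beta=1$. Put $\kappa=\sqrt{N-1}\ge3$. In the chart $\Phi$, the system \eqref{sys} becomes
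\[
Z'=A_0Z+\phi(s)\tilde B(Z),\qquad A_0=\begin{pmatrix}\mu&0\\1&\mu\end{pmatrix},
\]
with $\tilde B$ analytic. Writing $M=D\tilde B$, its linearization along $Z_*$ is
\begin{equation}\label{zeta}
\zeta'=(A_0+\phi(s)M(Z_*))\zeta .
\end{equation}
The ratio $\tau=\zeta_1/\zeta_2$ satisfies $\tau'+\tau^2+\phi K(Z_*,\tau)=0$, where
\[
K(Z,\tau)=-M_{12}(Z)+(M_{22}(Z)-M_{11}(Z))\tau+M_{21}(Z)\tau^2 .
\]
To compute $K(0,0)$, take $\phi$ to be a small constant $\varepsilon$. In the chart, the Jacobian at the equilibrium $X_{q+\varepsilon}$ is $A_0+\varepsilon M(0)+O(\varepsilon^2)$. Its discriminant is $4\varepsilon M_{12}(0)+O(\varepsilon^2)$, and this must equal $D(\qJL+\varepsilon)$. By \eqref{disc},
\[
K(0,0)=\kappa .
\]

By Lemma \ref{sing}, $Z_*$ is defined for every continuous $\phi$ tending to $0$. We call such a $\phi$ \emph{admissible} if there is a $C^1$ function $\tau$ with
\begin{equation}\label{ric}
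\tau'+\tau^2+\phi K(Z_*,\tau)\le0\ \text{ for large }s,\qquad\tau(s)\to0\ \text{ as }s\to\infty.
\end{equation}

\begin{lemma}\label{riccati}
The following are equivalent: {\rm(a)} $m(U_*)<\infty$; {\rm(b)} $\zeta_1/\zeta_2\to0$ for every non-trivial solution of \eqref{zeta}; {\rm(c)} $\phi$ is admissible.
\end{lemma}
\begin{proof}
The polar angle $\theta$ of $\zeta$ satisfies $\theta'=\cos^2\theta+O(|\phi|)$. If $\cos\theta_0\ne0$, then for large $s$ the levels $\theta_0+\pi\mathbb Z$ can only be crossed upward. Hence either $\theta\to+\infty$, or $\theta$ converges to a zero of the cosine.

By \eqref{var}, the corresponding $\psi$ vanishes exactly when $\zeta$ is parallel to $D\Phi(X_*)e_2$, where $e_2=(0,1)$. This vector tends to $D\Phi(X_q)e_2$. The limit is not parallel to $e_2$, because $e_2$ is an eigenvector of $A_0$ but not of $A$. So the zeros of $\psi$ accumulate at $r=0$ if and only if $\theta\to\infty$. By Lemma \ref{morse}, (a) and (b) are equivalent. Clearly (b) implies (c).

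Let $\bar\tau$ satisfy \eqref{ric}. Take $s_1$ so large that \eqref{ric}, $\bar\tau<1$ and $1+\phi K(Z_*,1)>0$ hold for $s\ge s_1$. The solution of the Riccati equation with $\tau(s_1)=\bar\tau(s_1)$ satisfies $\bar\tau\le\tau<1$ on $[s_1,\infty)$. The corresponding $\theta$ is bounded, which gives (a).
\end{proof}

\begin{proposition}\label{adm}
Let $\phi,\phi_1,\phi_2$ be continuous and tend to $0$.
\begin{itemize}
\item[(i)] If $\phi_1\le\phi_2$ for large $s$ and $\phi_2$ is admissible, then $\phi_1$ is admissible.
\item[(ii)] If $\phi\ge0$ for large $s$, then $\phi$ is admissible if and only if \eqref{model} is not oscillatory.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $\tau_2$ satisfy \eqref{ric} for $\phi_2$. Put
\[
d=\phi_2-\phi_1,\qquad I(s)=\int_s^\infty e^{-c(\sigma-s)}d(\sigma)\,d\sigma,\qquad\tau_1=\tau_2-I .
\]
Then $I\to0$, $I'=cI-d$, and $|Z_*^1-Z_*^2|\le CI$ by \eqref{lip}. With $K_i=K(Z_*^i,\tau_i)$ we have $K_1-K_2=O(I)$. Hence, for large $s$,
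\begin{align*}
\tau_1'+\tau_1^2+\phi_1K_1&\le-cI+d+(\tau_1^2-\tau_2^2)+\phi_1(K_1-K_2)-dK_2\\
&=-(c+o(1))I-(\kappa-1+o(1))d\le0 .
\end{align*}

(ii) Equation \eqref{model} is not oscillatory if and only if
\begin{equation}\label{ric0}
\tau'+\tau^2+\kappa\phi\le0
\end{equation}
has a solution on a half-line \cite[Chapter XI, Theorem 7.2]{Ha}. Such a solution tends to $0$, since $\tau'\le-\tau^2$.

Let $K_1(s,\tau)$ and $K_2(s,\tau)$ now denote the functions $K(Z_*(s),\tau)$ and $\kappa$, in either order. Suppose that $\tau\to0$ and $\tau'+\tau^2+\phi K_1(s,\tau)\le0$. Since $K_1\ge1$ for large $s$, integration gives $\tau\ge\int_s^\infty\phi\ge0$. By \eqref{lip} with $Q_2\equiv q$ we get $|Z_*|=O(\tau)$. So there is $C$ such that, for large $s$,
\[
|K_i(s,\tilde\tau)-\kappa|\le C\tau(s)\qquad\text{whenever }0\le\tilde\tau\le2\tau(s),\quad i=1,2 .
\]
Put $\tilde\tau=\tau/(1-C\tau)$. Then $\tilde\tau\to0$, and for large $s$
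\[
\tilde\tau'+\tilde\tau^2=\frac{\tau'+\tau^2}{(1-C\tau)^2}\le-\phi(\kappa-C\tau)(1+2C\tau)\le-\phi(\kappa+C\tau)\le-\phi K_2(s,\tilde\tau).
\]
Thus \eqref{ric} is solvable if and only if \eqref{ric0} is.
\end{proof}

\section{Bifurcation structure}
\subsection{The case of infinite Morse index}
\begin{proof}[Proof of Theorem \ref{main} (i)]
The difference $V-v(\cdot,\alpha)$ solves a linear equation whose potential tends to $f'(V)$ locally uniformly in $(0,R_*)$. After normalization, it converges in $C^1_{\rm loc}$ along subsequences to non-trivial solutions of \eqref{lin}. By Lemma \ref{morse}, the number $\mathcal N(\alpha)$ of intersections of $V$ and $v(\cdot,\alpha)$ before their first zeros tends to infinity.

Let $(r_*,g_*)$ and $(r_\alpha,g_\alpha)$ be the corresponding solutions of \eqref{usys}. The vector $(r_*-r_\alpha,g_*-g_\alpha)$ is continuous and non-zero on $\{(u,\alpha):0\le u\le\alpha,\ \alpha>0\}$. At $u=\alpha$ it lies in the open first quadrant. Let $\theta(u,\alpha)$ be its continuous argument, with $\theta(\alpha,\alpha)\in(0,\pi/2)$.

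Wherever $r_*=r_\alpha$, the system \eqref{usys} gives $\partial_u\theta=-r_*/(g_*g_\alpha)<0$. Hence $\theta(0,\alpha)\ge\pi(\mathcal N(\alpha)-\frac12)\to\infty$. Since $\lambda_*-\lambda(\alpha)$ has the sign of $\cos\theta(0,\alpha)$, the diagram is of Type I.
\end{proof}

\subsection{The case of finite Morse index}
We need a form of the classical Poincar\'e--Perron alternative for linear recurrences.

\begin{lemma}\label{perron}
Let a Banach space be the direct sum of closed subspaces $E_1,E_2$ that are invariant under a bounded operator $\mathcal C$. Suppose that $\dim E_1<\infty$, that the eigenvalues of $\mathcal C|_{E_1}$ have modulus greater than $a>0$, and that the spectral radius of $\mathcal C|_{E_2}$ is less than $a$. Let $\|\mathcal C_j-\mathcal C\|\to0$ and $H_{j+1}=\mathcal C_jH_j\ne0$, and write $H_j=H_j^1+H_j^2$ with $H_j^i\in E_i$. Then either
\[
{\rm(a)}\ \|H_j^2\|=o(\|H_j^1\|),\qquad\text{or}\qquad{\rm(b)}\ \|H_j^1\|=o(\|H_j^2\|)\text{ and }\|H_j\|=O(a^j).
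\]
\end{lemma}
\begin{proof}
In suitable equivalent norms, $n_j^i=\|H_j^i\|$ satisfy
\[
n_{j+1}^1\ge a_1n_j^1-\varepsilon_j(n_j^1+n_j^2),\qquad n_{j+1}^2\le a_2n_j^2+\varepsilon_j(n_j^1+n_j^2),
\]
where $a_2<a<a_1$ and $\varepsilon_j\to0$. If $\rho_j=n_j^2/n_j^1\to\infty$, then (b) follows. Otherwise there is $L\ge1$ with $\rho_j\le L$ for infinitely many $j$. For every large such $j$ we have $\rho_{j+1}\le(a_2/a_1)\rho_j+o(1)\le L$. By induction this holds for all large $j$, and so $\rho_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By Lemma \ref{morse} we have $q\le\qJL$, so Section 3 applies.

\smallskip\noindent\emph{Step 1: a linear recurrence.}
In the variable $Y=\Phi(X)-Z_*(s)$, the system \eqref{sys} is \eqref{nf} plus an error term. The error is holomorphic in $Y$ on a fixed neighborhood of $0\in\mathbb C^2$, vanishes at $Y=0$, and tends to $0$ uniformly as $s\to\infty$. Use the maximum norm on $\mathbb C^2$, and let $\mathcal D=\{|Y|<\delta\}$ with $\delta<1$ small.

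Since $\mu_2>1$, the backward flow of \eqref{nf} preserves $\mathcal D$. Its time-one map is
\[
T(x,y)=\big(e^{-\mu_1}x,\ e^{-\mu_2}(y-\beta x^k)\big),
\]
and $|T(Y)|\le\vartheta|Y|$ on $\mathcal D$, where $\vartheta=\max\{e^{-\mu_1},2e^{-\mu_2}\}<1$. Let $T_j$ be the solution map of the full system from $s=j+1$ to $s=j$. For large $j$ it is holomorphic on $\mathcal D$ and fixes $0$, and $T_j\to T$ uniformly. By the Schwarz lemma there are $\vartheta'<1$ and $j_0$ with $|T_j(Y)|\le\vartheta'|Y|$ for $j\ge j_0$.

For small real $Y$, let $H_j(Y)+\lambda_*$ be the square of the first zero of the solution of \eqref{ode} that has state $Y$ at $s=j$. The solution maps of \eqref{usys} are local analytic diffeomorphisms. Hence $H_{j_0}$ is holomorphic near $0$, with $H_{j_0}(0)=0$ and $dH_{j_0}(0)\ne0$. Moreover,
\[
H_{j+1}=H_j\circ T_j .
\]
Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $\mathcal D$ that vanish at $0$ and have real Taylor coefficients. The sets $T_{j_0}\circ\dots\circ T_{j-1}(\mathcal D)$ shrink to $0$, so $H_j\in\mathcal H$ for large $j$. By Cauchy's estimates, the operators $\mathcal C_jH=H\circ T_j$ converge in norm to $\mathcal CH=H\circ T$.

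Finally, $dH_{j+1}(0)=dH_j(0)DT_j(0)\ne0$, and $DT_j(0)^{-1}$ converges to a matrix with spectral radius $e^{\mu_2}$. Therefore
\begin{equation}\label{lower}
\liminf_{j\to\infty}\|H_j\|^{1/j}\ge e^{-\mu_2}.
\end{equation}

\smallskip\noindent\emph{Step 2: one weight dominates.}
Give the non-constant monomial $x^iy^l$ the weight $i\mu_1+l\mu_2$. For a weight $\nu$, let $\mathcal H_{\le\nu}$ be the span of the monomials of weight at most $\nu$. Let $\mathcal H_{>\nu}$ consist of the functions whose Taylor series contain none of these monomials. Both spaces are invariant under $\mathcal C$. On the span of the monomials of weight exactly $\nu$, the only eigenvalue of $\mathcal C$ is $e^{-\nu}$.

Functions in $\mathcal H_{>\nu'}$ vanish to order greater than $\nu'/\mu_2$. By the Schwarz lemma, $\mathcal C$ has norm at most $\vartheta^{\nu'/\mu_2}$ on that space. Taking $\nu'$ large, we see that the spectral radius of $\mathcal C$ on $\mathcal H_{>\nu}$ is less than $e^{-\nu}$.

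Thus Lemma \ref{perron} applies to $\mathcal H_{\le\nu}\oplus\mathcal H_{>\nu}$ with some $a<e^{-\nu}$. For $\nu=\mu_2$, alternative (b) is excluded by \eqref{lower}. From now on let $\nu\le\mu_2$ be the smallest weight for which (a) holds. Then (b) holds for every smaller weight, and hence
\begin{equation}\label{dom}
H_j=P_j+o(\|H_j\|)\quad\text{in }\mathcal H,
\end{equation}
where $P_j$ is the part of $H_j$ of weight exactly $\nu$.

\smallskip\noindent\emph{Step 3: one monomial dominates.}
We claim that
\begin{equation}\label{mono}
H_j=c_j(P+o(1))\quad\text{in }\mathcal H,\qquad c_j\ne0,
\end{equation}
where either $P=x^i$ with $i\mu_1=\nu$, or we are in the non-resonant case with $P=y$ and $\nu=\mu_2$. This is immediate from \eqref{dom} unless $\nu=\mu_2=k\mu_1$. In that case $\beta=1$ by Corollary \ref{nonzero}, and $P_j=a_jx^k+b_jy$. We show that $b_j=o(|a_j|)$.

If $k=1$, then $q=\qJL$ and $dH_j(0)=(a_j,b_j)$. Take a non-trivial solution $\zeta$ of \eqref{zeta} with $dH_{j_0}(0)\zeta(j_0)=0$. Then $a_j\zeta_1(j)+b_j\zeta_2(j)=0$ for all $j\ge j_0$. Since $m(U_*)<\infty$, Lemma \ref{riccati} gives $b_j=o(|a_j|)$.

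If $k\ge2$, write $dH_j(0)=(d_j,b_j)$. By \eqref{dom}, $d_j=o(\|H_j\|)$. Apply Lemma \ref{perron} to the recurrence for $(d_j,b_j)$, whose limit matrix is $\operatorname{diag}(e^{-\mu_1},e^{-\mu_2})$. If $b_j=o(|d_j|)$, we are done. Otherwise $d_j=o(|b_j|)$, so $b_{j+1}=(e^{-\mu_2}+o(1))b_j$. Then $b_j$ eventually has a fixed sign, say $b_j>0$. By \eqref{dom},
\[
(a_{j+1},b_{j+1})=e^{-\mu_2}(a_j-b_j,\ b_j)+o(|a_j|+|b_j|).
\]
So the argument $\theta_j\in(0,\pi)$ of $(a_j,b_j)$ satisfies $\theta_{j+1}=\Gamma(\theta_j)+o(1)$. Here $\Gamma$ is the increasing homeomorphism of $[0,\pi]$ given by $\cot\Gamma(\theta)=\cot\theta-1$.

For each $\theta\in(0,\pi)$ we have $\Gamma(\theta)>\theta$. Hence, for large $j$, $\theta_j\ge\theta$ implies $\theta_{j+1}\ge\theta$. It follows that $\theta_j$ converges. The limit is a fixed point of $\Gamma$, so it is $0$ or $\pi$. This proves \eqref{mono}.

\smallskip\noindent\emph{Step 4: conclusion.}
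Fix $L$ such that $Z_0(\sigma)$ is defined and lies in $\frac12\mathcal D$ for $\sigma\le-L$. By \eqref{nf} and Corollary \ref{nonzero}, $P(Z_0(\sigma))=C_0e^{\nu\sigma}$ there, with $C_0\ne0$. For large $S$ put $j=\lfloor S-L\rfloor$ and $\sigma=j-S\in(-L-1,-L]$. The identity
\[
\lambda(\alpha)-\lambda_*=H_j\big(\Phi(X(j,S))-Z_*(j)\big)
\]
holds, with $j$ fixed, in a neighborhood of $S$. By Lemma \ref{conv}, \eqref{mono} and Cauchy's estimates,
\[
\lambda(\alpha)-\lambda_*=c_j\big(C_0e^{\nu\sigma}+o(1)\big),\qquad\frac{d\lambda}{dS}=c_j\big(-\nu C_0e^{\nu\sigma}+o(1)\big)
\]
as $S\to\infty$. Both quantities are non-zero for large $S$. Since $d\alpha/dS=f(\alpha)F(\alpha)$, their quotient gives \eqref{rate}.
\end{proof}

\subsection{Proofs of the remaining results}
\begin{proof}[Proof of Theorem \ref{main} (iii)]
For $0<u<\alpha$, the pair $(r_\alpha(u),g_\alpha(u))$ is analytic in $\alpha$. Continuing to $u=0$ by \eqref{usys}, we see that $\lambda$ is analytic in $(0,\infty)$. In view of (i) and (ii), it remains to show that $\lambda'(\alpha)\ne0$ for small $\alpha$.

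Put $R=\sqrt{\lambda(\alpha)}$ and $\psi=\partial_\alpha v$. Then $\lambda'(\alpha)=0$ means $\psi(R)=0$. If $f(0)>0$, this is impossible for small $\alpha$, because $R\to0$ and $\psi(0)=1$.

If $f(0)=0$, then as $\alpha\to0$ both $v/\alpha$ and $\psi$ converge in $C^1_{\rm loc}$ to the same regular radial solution of $\Delta\psi+f'(0)\psi=0$. So for small $\alpha$, $\psi(R)=0$ implies $\psi>0$ on $[0,R)$. Green's formula then gives $\int_{B_R}(f(v)-vf'(v))\psi\,dx=0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Theorem \ref{main}, Type I is equivalent to $m(U_*)=\infty$. By Lemma \ref{morse}, all three statements reduce to the case in which every exponent $q$ involved equals $\qJL$. There they follow from Lemma \ref{riccati} and Proposition \ref{adm}. For $\phi\le0$ in (i), compare $\phi$ with the admissible function $0$ and note that \eqref{model} is not oscillatory. For (iii), compare $\phi$ with $\phi^+$.
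\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (ii), $\phi$ is eventually positive. By the classical logarithmic refinement of Kneser's test \cite{Ha,Hi}, \eqref{model} is oscillatory for $b>1$ and not oscillatory for $b<1$. Theorems \ref{crit} and \ref{main} give (ii).

In (i), we expand $F$ by repeated integration by parts. For $N=10$ this gives
\[
f'F=1+\gamma u^{-2}+O(u^{-3}),\qquad s=u+O(\log u).
\]
For $N\ge11$, with $l=(\pJL-1)\log(1+u)$, it gives
\[
f'F=\qJL+\gamma l^{-2}+O(l^{-3}),\qquad s=l+O(1).
\]
In both cases $\phi=\gamma s^{-2}+O(s^{-3}\log s)$. If $4\sqrt{N-1}\,\gamma\ne1$, we use Theorem \ref{crit} (i) or (iii). If $4\sqrt{N-1}\,\gamma=1$, we use part (ii) of the corollary with $k=1$ and $b=0$. Theorem \ref{main} (iii) completes the proof of (i).

In (iii), replacing $u$ by $\lambda^{1/(p-1)}u$ gives \eqref{P} with $f=u+u^p$. Here $F=(p-1)^{-1}\log(1+u^{1-p})$, so $Q=p/(p-1)+O(e^{-s})$ and $\phi^+=O(e^{-s})$. Theorem \ref{crit} (iii) gives $m(U_*)<\infty$. By the proof of Theorem \ref{main} (iii), $\lambda'$ has finitely many zeros, and both assertions follow.
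\end{proof}

\appendix
\section{Two counterexamples}
\begin{proof}[Proof of Theorem \ref{counter} (i)]
Let $f_0(u)=u$ for $u\le1$. For $u\ge1$ let $f_0(u)=e^{u-1}$ if $q=1$, and $f_0(u)=(1+(u-1)/p)^p$ with $p=q/(q-1)$ if $q>1$. Then $f_0$ is convex and $C^1$. Where $V\ge1$ we have $Q\equiv q$ and $X_*\equiv X_q$.

Let $V(r_1)=1$, so that $-r_1V'(r_1)=2q$. On $(0,r_1]$, equation \eqref{lin} has the solution $\psi=r^{-\gamma}$, where $\gamma\le n$ is the smaller root of $\gamma(N-2-\gamma)=2q(N-2q)$. Since $2q<n$ and $2q(N-2-2q)<2q(N-2q)$, we have $\gamma>2q$. On $[r_1,R_*]$ both $V$ and $\psi$ solve $\Delta\psi+\psi=0$. Thus $(\psi/V)'=-c\,r^{1-N}V^{-2}$ with $c>0$. It follows that $\psi$ has exactly one zero in $(0,R_*)$ and that $\psi(R_*)\ne0$.

Choose $p_1$ with $\qJL<p_1/(p_1-1)<(N+2)/4$. The diagram of $(1+u)^{p_1}$ is of Type I, so it has at least $k$ turning points in some interval $0<\alpha<a$. For small $\varepsilon>0$ set
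\[
f(u)=\begin{cases}\max\{\varepsilon(u+\varepsilon)^{p_1},\ f_0(u-2a\varepsilon)\}&(0\le u\le2),\\ f_0(u-2a\varepsilon)&(u\ge2).\end{cases}
\]
This function is positive, increasing and convex. It is smooth except at two points of $(2a\varepsilon,2)$. We smooth it near these points, keeping those three properties and changing it by at most $\varepsilon$. The result satisfies \eqref{old}. Over $0<\alpha<a\varepsilon$ its curve is a rescaled copy of the curve of $(1+u)^{p_1}$, so it has at least $k$ turning points.

As $\varepsilon\to0$, $f\to f_0$ uniformly on $[0,2]$. The data of $V$ and of $\psi=r^{-\gamma}$ at $u=2$ also converge. Neither \eqref{usys} nor its linearization involves $f'$, so $\delta r=-\psi/V'$ converges in $C^1[0,2]$ as a function of $u$. Hence, for small $\varepsilon$, $\psi$ still has exactly one zero $r_2$ in $(0,R_*)$.

It remains to deduce that $m(U_*)=1$. The positive function $-V'$ solves \eqref{lin} with $f'(V)$ replaced by $f'(V)-(N-1)r^{-2}$. So $\mathcal E\ge0$ on functions with zero spherical means. These are $\mathcal E$-orthogonal to radial functions, and $\mathcal E\ge0$ on radial functions vanishing at $r_2$. Thus $m(U_*)\le1$.

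Since $\gamma$ is the smaller root, \eqref{lin} has a solution $\tilde\psi$ with $\tilde\psi/\psi\to\infty$ as $r\to0$. For small $\delta>0$, the solution $\psi-\delta\tilde\psi$ has two zeros in $(0,R_*)$. Hence $m(U_*)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} (ii)]
We first record a test for the equation
\begin{equation}\label{test}
(\Pi\chi_t)_t-\Psi_t\chi=0,\qquad\Pi=1+O(t^{-1}),\quad\Psi=\frac{a\cos(\omega t+\theta)}t+O(t^{-2}),
\end{equation}
where $\omega>0$. The integral $J(t)=\int^t\Psi/\Pi$ converges as $t\to\infty$. The substitution $\chi=e^J\tilde\chi$ gives $(\Pi e^{2J}\tilde\chi_t)_t+e^{2J}\Pi^{-1}\Psi^2\tilde\chi=0$, and
\[
\Big(\int^t\Pi^{-1}e^{-2J}\Big)\Big(\int_t^\infty e^{2J}\Pi^{-1}\Psi^2\Big)\to\frac{a^2}2 .
\]
Hille's criterion \cite{Hi} gives oscillation when this limit exceeds $\frac14$, and non-oscillation when it is less than $\frac14$. So \eqref{test} is oscillatory if $a^2>\frac12$ and is not if $a^2<\frac12$.

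Let $N=10$, $t=-2\log r$ and $\eta(t)=b\,t^{-1}\cos\omega t$. Define $V$ by $V_t=e^\eta$, and define $f$ for large arguments by
\[
f(V)=4e^{t+\eta}(4-\eta_t).
\]
Extend $f$ to a positive smooth function on $[0,\infty)$. Then $V$ solves \eqref{ode} for small $r$. Also $f'/f\to1$ and $f''/f\to1$, so \eqref{old} holds with $q=\qJL=1$. We have
\[
f(V)F(V)=e^\eta(4-\eta_t)\int_0^\infty\frac{e^{-\sigma}\,d\sigma}{4-\eta_t(t+\sigma)},
\]
and therefore
\[
\log(fF)=\frac bt\operatorname{Re}\Big[\frac{(2-i\omega)^2}{4(1-i\omega)}e^{i\omega t}\Big]+O(t^{-2}).
\]
In particular $z=V_t/(fF)=1+O(t^{-1})$ and $w\to4$, so $V$ is the singular solution of Lemma \ref{sing}.

Since $\frac14e^{-t}f'(V)=4+3\eta_t-\eta_t^2-\eta_{tt}$, the substitution $\psi=e^{2t+\eta}\chi$ turns \eqref{lin} into \eqref{test} with
\[
\Pi=e^{2\eta},\qquad\Psi=\tfrac32(1-e^{2\eta}),\qquad a^2=9b^2 .
\]
On the other hand, \eqref{model} written in the variable $t$ is \eqref{test} with
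\[
\Pi=\frac1z,\qquad\Psi=-3\log(fF),\qquad a^2=9b^2\,\frac{(4+\omega^2)^2}{16(1+\omega^2)} .
\]
For $\omega=1$ and $9b^2=\frac35$, the two values of $a^2$ are $\frac35>\frac12$ and $\frac{15}{32}<\frac12$. For $\omega=4$ and $9b^2=\frac25$, they are $\frac25<\frac12$ and $\frac{10}{17}>\frac12$. Lemma \ref{morse} and Theorem \ref{main} complete the proof.
\end{proof}

\end{document}
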